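\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage,enumerate}
\usepackage[utf8]{inputenc}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{observation}[theorem]{Observation}

\DeclareMathOperator{\lcp}{lcp}
\DeclareMathOperator{\lcs}{lcs}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\home}{home}
\DeclareMathOperator{\mis}{mis}
\newcommand{\ISA}{\mathrm{ISA}}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{Wavelet Trees from Their Neighbours:\\ Faster Range Counting and Optimal Substring Suffix Selection}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show how to derive a wavelet tree from a closely related one in time proportional to its size in machine words. This speeds up orthogonal range counting in every fixed dimension $d\ge3$.

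We answer $n$ offline counting queries on $n$ points in $\Oh(n\log n\log\log n)$ time for $d=3$, and in $\Oh(n\log^{d-2}n/(\log\log n)^{d-3})$ time for $d\ge4$. The previous bound, due to Chan and P\u{a}tra\c{s}cu (SODA 2010), was $\Oh(n\log^{d-2+1/d}n)$. We also build the bit-packed $d$-dimensional range tree in time linear in its size, and we support dynamic planar range counting with $\Oh((\log n/\log\log n)^2)$ query time and $\Oh(\log^{1+\eps}n)$ amortized update time.

We then turn to the wavelet suffix trees of Babenko et al.\ (SODA 2015) and close the gap between their upper and lower bounds. For a string of length $n$, we build in $\Oh(n\sqrt{\log n})$ time a structure of $\Oh(n)$ words that solves the following problems in optimal $\Oh(\log n/\log\log n)$ time:
\begin{enumerate}[1)]
\item given substrings $x$ and $y$, find the rank of $y$ among the suffixes of $x$;
\item given a substring $x$ and a number $k$, find the suffix of $x$ of rank $k$.
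\end{enumerate}
The run-length-encoded Burrows--Wheeler transform of a substring can be reported in the same time per run. All results are deterministic and hold in the word RAM model.
\end{abstract}

\section{Introduction}
We consider strings and point sets of size $n$ on a RAM with words of $\Theta(\log n)$ bits. Characters are integers in $[0,n)$ and positions are numbered from $0$. A substring $w[i..j)$ is specified by its endpoints. The dimension $d$ of a point set is a constant, and a point $q$ \emph{dominates} $p$ if $p_t<q_t$ for all $t$. We assume throughout that $n$ exceeds a suitable constant.

\paragraph{Wavelet trees.}
A wavelet tree~\cite{GGV} is a planar range tree that keeps one bit per point and level~\cite{Cha}, so it fits in $\Oh(n)$ words. Babenko et al.~\cite{BGKS} and Munro et al.~\cite{MNV} build it in $\Oh(n\sqrt{\log n})$ time, the bound obtained earlier by Chan and P\u{a}tra\c{s}cu~\cite{CP} for counting inversions. The factor $\sqrt{\log n}$ has a simple origin. A bit that belongs to a deep level must either be carried through the levels above it in packed words or be fetched by random access, and the algorithms balance these two costs. The same bound recurs in range reporting~\cite{BP,GHN} and text indexing~\cite{KK26}. Kempa and Kociumaka~\cite{KK25} traced it to a single hard problem.

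In higher dimensions, this balancing gives an $\Oh(n\log^{d-2+1/d}n)$-time algorithm for $n$ offline orthogonal range counting queries~\cite{CP}. The classical bound is $\Oh(n\log^{d-1}n)$~\cite{Ben}. To our knowledge, the exponent $d-2+1/d$ has not been improved since 2010.

Our first result removes the term $1/d$ for every $d\ge3$. The levels of a $d$-dimensional range tree form a grid of dimension $d-1$. A step in one direction of this grid uses up a bit of one coordinate and merely permutes the current bits of the others. Hence a missing bit can be taken from a neighbour in another direction, and it never has to travel far. This yields the whole tree in $\Oh(n\log^{d-2}n)$ time, which is linear in its size (Theorem~\ref{thm:build}). It also lets us build a counting structure with the space and query time of JaJa et al.~\cite{JMS}, in $\Oh(n\log n)$ time when $d=3$ (Theorem~\ref{thm:online}).

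Offline counting needs a second idea, because the partial counts are too long to be sent back through the grid. We compute them on grids of increasing density. Each grid supplies only a few low-order bits, and these correct the estimate obtained from the previous grid. The total time is $\Oh(n\log n\log\log n)$ for $d=3$ and $\Oh(n\log^{d-2}n/(\log\log n)^{d-3})$ for $d\ge4$ (Theorem~\ref{thm:offline}).

The first idea also applies to dynamic planar range counting. He and Munro~\cite{HM} support both queries and updates in $\Oh((\log n/\log\log n)^2)$ time. Rebuilding static structures with the algorithm of~\cite{BGKS} lowers the amortized update time to $\Oh(\log^{3/2+\eps}n)$. We reach $\Oh(\log^{1+\eps}n)$ with the same query time (Theorem~\ref{thm:dynamic}).

Our method needs at least two grid directions, so it does not improve the static planar bound. We also do not know how to remove the factor $\log\log n$ from the offline bound for $d=3$.

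\paragraph{Wavelet suffix trees.}
Babenko et al.~\cite{BGKS} also introduced two queries on a preprocessed string $w$:
\begin{enumerate}[1)]
\item \emph{Substring suffix rank}: given substrings $x$ and $y$, return the number of non-empty suffixes of $x$ that precede $y$ lexicographically.
\item \emph{Substring suffix select}: given a substring $x$ and $k\in[1,|x|]$, return the non-empty suffix of $x$ that comes $k$-th in lexicographic order.
\end{enumerate}
Together, these give access to the suffix array of any substring and to its inverse. Their wavelet suffix tree takes $\Oh(n)$ words and answers both queries in $\Oh(\log|x|)$ time. They also derived a cell-probe lower bound of $\Omega(\log n/\log\log n)$ for structures of size $n\log^{\Oh(1)}n$.

Our second result is that the lower bound is the truth. We attain it in $\Oh(n)$ words, and the construction takes $\Oh(n\sqrt{\log n})$ time, as in~\cite{BGKS} (Theorems~\ref{thm:rank} and~\ref{thm:select}). The difficulty is that cutting the suffixes of $w$ at the end of $x$ changes their order. Wavelet suffix trees repair this for one binary scale of lengths at a time. We repair $\Theta(\log\log n)$ scales at once, using the synchronizing sets of Kempa and Kociumaka~\cite{KK19}.

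To choose a child in a tree of large degree, we compare leading bits of prefix counts, following Brodal et al.~\cite{BGJS}. Here the counts can be far off when $x$ has a periodic suffix. We show that every large error comes from one arithmetic progression, which can be included in the same comparison.

As an application, we speed up the Burrows--Wheeler variant of substring compression~\cite{CM}. A transform with $s$ runs is computed in $\Oh(s\log n/\log\log n)$ time (Theorem~\ref{thm:bwt}), compared with $\Oh(s\log|x|)$ in~\cite{BGKS}.

\section{Wavelet Trees}\label{sec:wt}
A \emph{packed list} holds $N$ records of $\beta=\Oh(\log n)$ bits in $\Oh(1+N\beta/\log n)$ words. As in~\cite{CP,BGKS}, we process such lists in blocks of at most $\frac14\log n$ bits, with one table lookup per block. Records too long for a block are processed one by one. In this way lists can be zipped, unzipped, concatenated, and added or compared entrywise in $\Oh(1+N\beta/\log n)$ time. We use polylogarithmically many tables, each indexed by at most $\frac12\log n$ bits. They are built once, in $o(n)$ time.

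\subsection{Operations on Packed Lists}
A bitmask whose first bit is set cuts a list into \emph{segments}, one starting at each set bit.

\begin{lemma}\label{lem:sort}
Let $K$ be a packed list of $N$ keys of $g$ bits, cut into segments by a bitmask. Let $\pi$ be the permutation that stably sorts each segment by $K$. For a packed list $V$ of $N$ records of $\beta$ bits, the lists $\pi V$ and $\pi^{-1}V$ can be computed in $\Oh(g(1+N(g+\beta)/\log n))$ time. So can the bitmask that cuts the sorted list wherever the segment or the key changes.
\end{lemma}
\begin{proof}
Suppose first that $g=1$. Zip the keys, the bitmask and the records, and cut the result into blocks. One lookup sorts all segments lying inside a block, or undoes this sorting.

The remaining segments consist of at most two pieces per block. To sort such a segment, split each piece by one lookup. Append the records with key $0$ to the output and the others to a buffer, and flush the buffer when the segment ends. For the inverse, first count the zeros of the segment, which locates its two sorted parts in $V$. The keys of each piece then tell us how many records to take from either part, and one lookup interleaves them.

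For general $g$, make $g$ such passes, starting from the least significant bit. All passes use the same segments, and the keys are carried with the records. To apply $\pi^{-1}$, save the $g$ lists of bits that controlled the passes and undo the passes in reverse order. The new bitmask is obtained by comparing adjacent sorted keys.
\end{proof}

With $g=1$ and a single segment, $\pi^{-1}$ \emph{interleaves} two lists in the way prescribed by $K$. We also need the usual two-level rank structure.

\begin{lemma}\label{lem:rank}
Let $k$ be a constant and let $2^{kg}=\Oh(\sqrt{\log n})$. A packed list of $N$ vectors from $[0,2^g)^k$ can be extended, in $\Oh(1+Ng/\log n)$ time and space, to answer the following query in $\Oh(1)$ time: given $i$ and $\theta\in[0,2^g]^k$, how many of the first $i$ vectors are dominated by $\theta$?
\end{lemma}
\begin{proof}
There are $\Oh(\sqrt{\log n})$ vectors $\theta$. Group the blocks into superblocks of $\lceil\log n\rceil$ blocks. After each block, store the counts for all $\theta$ since the start of its superblock. They take $\Oh(\sqrt{\log n}\log\log n)$ bits and are obtained from the previous ones by one lookup. After each full superblock, store the counts since the start of the list. A query adds two stored counts to the result of one lookup.
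\end{proof}

\subsection{Construction in Higher Dimensions}\label{sec:grid}
Let $P$ be a set of $n$ points in dimension $d\ge3$. After sorting, we may assume that each coordinate maps $P$ bijectively onto $[0,n)$. Put $k=d-1$ and $L=\lceil\log(n+1)\rceil$. Fix a digit width $g\in[1,L]$ and let $h=\lceil L/g\rceil$. We write each of the first $k$ coordinates with $h$ digits of $g$ bits, numbered from $0$, most significant first.

A \emph{level} is a vector $a\in[0,h)^k$. The \emph{key} of a point $p$ at level $a$ is the $k$-tuple whose $t$-th component consists of the first $a_t$ digits of $p_t$. Points with equal keys form a \emph{cell}. The \emph{order of level $a$} sorts the points lexicographically by key and breaks ties by $p_d$. For $t\in[1,k]$ we define, in this order:
\begin{itemize}
\item the packed list $D^t_a$, which contains digit $a_t$ of $p_t$ for every point $p$;
\item the bitmask $E^t_a$, which cuts the list wherever one of the first $t$ components of the key changes.
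\end{itemize}
In particular, the segments of $E^k_a$ are the cells. For $k=1$ these lists would be the levels of a wavelet tree of degree $2^g$. For $g=1$ we call the whole collection the \emph{packed range tree} of $P$. It occupies $\Theta(n\log^{d-2}n)$ words.

Let $e_t$ be the $t$-th unit vector, and let $\pi^t_a$ stably sort the segments of $E^t_a$ by $D^t_a$.

\begin{observation}\label{obs:grid}
Let $a$ and $a+e_t$ be levels.
\begin{enumerate}[(1)]
\item The permutation $\pi^t_a$ turns the order of level $a$ into the order of level $a+e_t$. The bitmask $E^t_{a+e_t}$ cuts the result wherever the segment or the sorted digit changes.
\item For every $s\ne t$ we have $D^s_{a+e_t}=\pi^t_aD^s_a$.
\item For every $s<t$ we have $E^s_{a+e_t}=E^s_a$.
\end{enumerate}
\end{observation}
\begin{proof}
The points of a segment of $E^t_a$ agree on the first $t$ components. They are ordered by the remaining components and then by $p_d$. Sorting them stably by the next digit of $p_t$ appends this digit to the $t$-th component, which gives (1). For (2), both lists contain the same digit of every point. For (3), the permutation $\pi^t_a$ keeps every point within its segment of $E^s_a$.
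\end{proof}

For $c\in[0,h)^{k-1}$, the \emph{line} $c$ consists of the levels $(c,0),\ldots,(c,h-1)$. All its lists together take $\Oh(n)$ words. We call the lists $D^k_{(c,b)}$, for $b\in[0,h)$, the \emph{wavelet tree of the line}. The next lemma is the core of the construction.

\begin{lemma}\label{lem:line}
Given the wavelet tree of a line $c$, we can compute in $\Oh(ng)$ time all lists and bitmasks of this line, as well as the wavelet trees of all lines $c+e_t$ with $t<k$.
\end{lemma}
\begin{proof}
Radix sort gives the order of level $(c,0)$ in $\Oh(n)$ time, and we read off all lists and bitmasks of that level from the points. Then we walk along the line. Suppose level $(c,b)$ is complete, so that $\pi^k_{(c,b)}$ can be applied by Lemma~\ref{lem:sort}. By Observation~\ref{obs:grid}, this yields all bitmasks of level $(c,b+1)$ and its lists $D^t$ with $t<k$. The only other list of that level is $D^k_{(c,b+1)}$, which is given.

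For $t<k$, Observation~\ref{obs:grid}(2) now gives
\[
D^k_{(c+e_t,\,b)}=\pi^t_{(c,b)}\,D^k_{(c,b)}\qquad\text{for all }b\in[0,h).
\]
We use Lemma~\ref{lem:sort} a constant number of times per level. The total cost is $\Oh(n+h\cdot ng^2/\log n)=\Oh(ng)$.
\end{proof}

\begin{theorem}\label{thm:build}
For $d\ge3$, all lines can be generated one after another in $\Oh(ng(\log n/g)^{d-2})$ time and $\Oh(n)$ working space. In particular, the packed range tree can be built in $\Oh(n\log^{d-2}n)$ time.
\end{theorem}
\begin{proof}
We compute the wavelet tree of line $0$ by sorting each of its levels separately. This takes $\Oh(nh)$ time, which is within the bound because $d\ge3$. We then enumerate the $h^{k-1}$ lines by $k-1$ nested loops. Loop $t$ keeps the wavelet tree of the line $(c_1,\ldots,c_t,0,\ldots,0)$ and advances it using Lemma~\ref{lem:line}.
\end{proof}

\subsection{Range Counting}
For $q\in[0,n]^d$, let $\dom(q)$ be the number of points of $P$ dominated by $q$. By inclusion--exclusion, counting the points in a box reduces to $2^d$ such queries. Keys and digits of $q$ are defined as for points. Let $c_a(q)$ be the number of points $p$ such that
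\begin{itemize}
\item $p$ has the same key as $q$ at level $a$, and $p_d<q_d$; and
\item for every $t\le k$, digit $a_t$ of $p_t$ is smaller than digit $a_t$ of $q_t$.
\end{itemize}
A dominated point is counted at exactly one level, namely where each $a_t$ is the first digit in which $p_t$ and $q_t$ differ. No other point is counted. Therefore
\begin{equation}\label{eq:dom}
\dom(q)=\sum_a c_a(q).
\end{equation}
We put $g_0=\lceil(\log\log n)/(2k)\rceil$, so that $2^{kg_0}=\Oh(\sqrt{\log n})$.

\subsubsection{Online queries}
\begin{theorem}\label{thm:online}
For $d\ge3$, a structure of $\Oh(n(\log n/\log\log n)^{d-2})$ words that answers orthogonal range counting queries in $\Oh((\log n/\log\log n)^{d-1})$ time can be built in $\Oh(n\log^{d-2}n/(\log\log n)^{d-3})$ time.
\end{theorem}
\begin{proof}
Apply Theorem~\ref{thm:build} with $g=g_0$. At each level, zip the $k$ lists of digits and apply Lemma~\ref{lem:rank}.

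A query maps $q$ to rank space by binary search. At every level it then finds the interval $[l,r)$ occupied by the cell of $q$, and the subinterval $[l,i)$ of the points with $p_d<q_d$. Lemma~\ref{lem:rank} gives $c_a(q)$ from $l$ and $i$.

At level $0$ we have $(l,i,r)=(0,q_d,n)$. Every other level can be written as $a+e_t$ with $a_{t+1}=\dots=a_k=0$, and then the segments of $E^t_a$ are the cells. Let $\delta$ be digit $a_t$ of $q_t$. The new $l$ is the old $l$ plus the number of digits smaller than $\delta$ in $D^t_a[l..r)$. The new $i$ and $r$ exceed it by the numbers of occurrences of $\delta$ in $D^t_a[l..i)$ and $D^t_a[l..r)$, respectively. Each of the $h^k$ levels thus costs $\Oh(1)$ time.
\end{proof}

\subsubsection{Offline queries}
We now compute $\dom(q)$ for all $q\in P$. We cannot afford one operation per term of~\eqref{eq:dom}, and the terms are too long to be packed. Instead, we evaluate estimates of~\eqref{eq:dom} for the widths $g=g_0,2g_0,4g_0,\ldots,G$. Here $G$ is the first width with $2^{kG}L\ge n$.

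For $g=g_0$, put $\tilde c_a(q)=c_a(q)$. For $g>g_0$, cut the order of level $a$ into \emph{chunks} of $M=2^{kg}L$ consecutive points. Let $\tilde c_a(q)$ count only those points of $c_a(q)$ that lie in chunks before the chunk of $q$. Define $A_g(q)=\sum_a\tilde c_a(q)$ and $\eta_g=2^{kg}L^{k+1}$. Each of the at most $L^k$ levels loses fewer than $M$ points, so
\begin{equation}\label{eq:err}
0\le\dom(q)-A_g(q)<\eta_g,\qquad A_{g_0}(q)=\dom(q),\qquad A_G(q)=0.
\end{equation}

\begin{lemma}\label{lem:term}
Let $g_0\le g<G$ and $\mu=\Oh(g)$. Given the lists and bitmasks of level $a$, the packed list of the values $\tilde c_a(q)\bmod 2^\mu$, in the order of that level, can be computed in $\Oh(ng^2/\log n)$ time.
\end{lemma}
\begin{proof}
Zip the digits, so that each point has a \emph{label} of $kg$ bits.

Let $g=g_0$. Scan the list while maintaining, modulo $2^\mu$, the number of occurrences of each label so far in the current cell. This state has $2^{kg}\mu=o(\log n)$ bits. Together with the next label and the next bit of $E^k_a$, it determines the output and the next state. Hence one lookup handles $\Theta(\log n/g)$ points.

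Let $g>g_0$. We process the chunks from left to right. We maintain an array $H$ of $2^{kg}$ words with the label frequencies of the last cell seen so far. In a new chunk, only the points preceding the first set bit of $E^k_a$ can have non-zero values, and their values depend only on their labels. We tabulate the values for all labels in $\Oh(2^{kg})$ time by taking $k$-dimensional prefix sums of $H$. We then sort these points by label using Lemma~\ref{lem:sort}. This produces at most $2^{kg}$ runs of equal labels. We write out the value of each run in packed form and apply the inverse permutation.

To update $H$, we clear it if a cell starts in the chunk. Then we sort the part of the chunk belonging to its last cell and add the run lengths to $H$. A chunk costs $\Oh(2^{kg}+g+Mg^2/\log n)=\Oh(Mg^2/\log n)$ time. As $M<n$, there are at most $2n/M$ chunks.
\end{proof}

\begin{lemma}\label{lem:residue}
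Let $g_0\le g<G$ and $\mu=\Oh(g)$. All values $A_g(q)\bmod2^\mu$ can be computed in $\Oh(ng(\log n/g)^{d-2})$ time and $\Oh(n)$ space.
\end{lemma}
\begin{proof}
Generate the lines by Theorem~\ref{thm:build}. For a line $c$, let $T_b$ be the list that Lemma~\ref{lem:term} returns for level $(c,b)$. Put $V_{h-1}=T_{h-1}$ and
\[
V_b=T_b+(\pi^k_{(c,b)})^{-1}V_{b+1}\pmod{2^\mu}\qquad\text{for }b=h-2,\ldots,0.
\]
By Observation~\ref{obs:grid}(1), the list $V_0$ contains the total contribution of the line to each point, in the order of level $(c,0)$. That order is known explicitly, so we add $V_0$ to the counters of the points in $\Oh(n)$ time. The line takes $\Oh(n+h\cdot ng^2/\log n)=\Oh(ng)$ time and $\Oh(n)$ space.
\end{proof}

\begin{theorem}\label{thm:offline}
Given $n$ points and $n$ axis-parallel boxes in dimension $d$, the number of points in every box can be computed in $\Oh(n)$ space. The time is $\Oh(n\log n\log\log n)$ for $d=3$ and $\Oh(n\log^{d-2}n/(\log\log n)^{d-3})$ for $d\ge4$.
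\end{theorem}
\begin{proof}
We first compute $\dom(q)$ for all $q\in P$. Start from $A_G=0$ and suppose that $A_{2g}$ is known. Let $\mu=\lceil\log(2\eta_{2g})\rceil$. Since $g\ge g_0$, we have $\mu=\Oh(g)$, so Lemma~\ref{lem:residue} gives $A_g\bmod2^\mu$. By~\eqref{eq:err}, $|A_g(q)-A_{2g}(q)|<\eta_{2g}$, and exactly one integer in this range has the given residue. Thus we learn $A_g$, and eventually $A_{g_0}=\dom$.

Width $g$ costs $\Oh(n\log^{d-2}n/g^{d-3})$ time. For $d=3$ there are $\Oh(\log\log n)$ equal terms. For $d\ge4$ the terms decrease geometrically from $g=g_0$.

For boxes, let $Q$ be the set of their corners. Map $P\cup Q$ to rank space, breaking ties so that each box keeps its points. Run the algorithm on $P\cup Q$ and on $Q$, and subtract the results. This gives the number of points of $P$ dominated by each corner, and inclusion--exclusion gives the answers.
\end{proof}

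\subsubsection{Dynamic queries in the plane}
Lemma~\ref{lem:line} splits wavelet trees. Reversing it merges them, which is what the logarithmic method of Bentley and Saxe~\cite{BS} needs. We use fusion trees in the form given by P\u{a}tra\c{s}cu and Thorup~\cite{PT}. On $N$ integers they take $\Oh(N)$ space and support rank queries and insertions in $\Oh(1+\log N/\log\log n)$ time. A static one can be built from a sorted list in $\Oh(N)$ time.

\begin{theorem}\label{thm:dynamic}
Fix $\eps>0$. A planar point set with $\Oh(\log n)$-bit coordinates, initially empty, can be maintained under $n$ insertions and deletions in $\Oh(n)$ space. Updates take $\Oh(\log^{1+\eps}n)$ amortized time, and range counting queries take $\Oh((\log n/\log\log n)^2)$ time.
\end{theorem}
\begin{proof}
Let $g=\lceil\frac12\log\log n\rceil$ and write the second coordinates with $h=\Oh(\log n/g)$ digits. A static \emph{component} on $N\ge L$ points stores a fusion tree on the first coordinates and a wavelet matrix~\cite{CNO} on the second ones. That is, order $0$ sorts the points by the first coordinate, the list $Y_b$ holds digit $b$ in order $b$, and order $b+1$ is obtained by stably sorting the whole of order $b$ by $Y_b$. Each $Y_b$ is extended by Lemma~\ref{lem:rank}.

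To count the values below $y$ in an interval of order $0$, we visit $b=0,\ldots,h-1$. At step $b$ we count the entries of the current interval that are smaller than digit $b$ of $y$. We then pass to the entries equal to that digit, which form an interval of order $b+1$. A query to a component therefore takes $\Oh(\log n/\log\log n)$ time.

To merge two components with $N$ points in total, merge their orders $0$ and record the origin of each point in a bitmask $I_0$. Stable sorting commutes with taking a subsequence. So if $I_b$ records the origins in order $b$, then the new $Y_b$ is the interleaving of the two old lists by $I_b$, and $I_{b+1}$ is $I_b$ stably sorted by $Y_b$. By Lemmas~\ref{lem:sort} and~\ref{lem:rank}, the merge takes $\Oh(Ng)$ time.

Inserted points wait in a buffer, which queries scan. When it holds $L$ points, we build a component from them in $\Oh(\log^2n)$ time and merge it into component $0$. Let $f=\lceil\log^\eps n\rceil$. When component $i$ reaches $f^{i+1}L$ points, we merge it into component $i+1$. There are $\Oh(\log n/\log\log n)$ components. Merges into each of them cost $\Oh(fg)$ amortized time per insertion, for a total of $\Oh(f\log n)$. Deleted points are inserted into a second copy of the structure, whose counts we subtract.
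\end{proof}

\section{Wavelet Suffix Trees}\label{sec:wst}
In this section we give wavelet suffix trees a large degree and use them to answer substring suffix rank and select queries in optimal time.

\paragraph{Organisation of Section~\ref{sec:wst}.}
Section~\ref{sec:prelim} collects known tools. Section~\ref{sec:overlap} describes how truncation displaces suffixes and shows how to count the displaced ones. Section~\ref{sec:tree} defines and builds the tree. Section~\ref{sec:apps} contains the query algorithms.

\subsection{Preliminaries}\label{sec:prelim}
Let $w$ be a string of length $n$ and let $w_p=w[p..n)$. We write $y_0\prec\dots\prec y_{n-1}$ for the non-empty suffixes in sorted order, and $\ISA[p]$ for the index of $w_p$ in this list. The lengths of the longest common prefix and suffix are denoted by $\lcp$ and $\lcs$, and the shortest period by $\per$. We use the periodicity lemma: a string with periods $q$ and $q'$ and length at least $q+q'-\gcd(q,q')$ also has period $\gcd(q,q')$.

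A \emph{periodic progression} is a sequence of positions $p_0<p_1<\cdots$ in which all strings $w[p_t..p_{t+1})$ are equal. An \emph{overlap} of $x$ with $y$ is a suffix of $x$ that is a prefix of $y$.

\begin{fact}\label{fct:tools}
After deterministic $\Oh(n)$-time preprocessing of $w$, the following take $\Oh(1)$ time for substrings $x$ and $y$.
\begin{enumerate}[(a)]
\item Computing $\lcp(x,y)$, $\lcs(x,y)$ and $\lcp(x,y^\infty)$, and comparing $x$ with $y$ or $y^\infty$~\cite[Lemmas~3.1 and~3.3]{BGKS}.
\item Listing the occurrences of $y$ in $x$ if $|x|\le2|y|$, and listing the overlaps of $x$ with $y$ whose lengths lie in a given range $[\lambda,2\lambda)$. Both lists are returned as $\Oh(1)$ periodic progressions. Computing $\per(x)$ if it is at most $|x|/2$, and otherwise reporting that it is larger~\cite{KRRW}.
\item Given a periodic progression and a position $j$ beyond it, selecting the terms $p$ for which $w[p..j)$ lies between $x$ and $y$, with either endpoint included or excluded. They form a periodic progression~\cite[Lemma~3.4]{BGKS}.
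\item Finding the least $r$ such that $x$ is a prefix of $y_r$~\cite{BKPR}.
\end{enumerate}
\end{fact}

\begin{fact}\label{fct:range}
The points $(p,\ISA[p])$ can be preprocessed in $\Oh(n\sqrt{\log n})$ time and $\Oh(n)$ space so that the points in a rectangle can be counted in $\Oh(\log n/\log\log n)$ time~\cite{CP,BGKS}, and $z$ such points can be listed in $\Oh((z+1)\log^{1/10}n)$ time~\cite{BP}.
\end{fact}

For $\tau\le n/2$, a set $S\subseteq[0,n-2\tau]$ is \emph{$\tau$-synchronizing}~\cite{KK19} if it has two properties. First, whether $p\in S$ depends only on $w[p..p+2\tau)$. Second, for $p\le n-3\tau+1$, we have $S\cap[p,p+\tau)=\emptyset$ if and only if $\per(w[p..p+3\tau-1))\le\tau/3$.

\begin{fact}\label{fct:sync}
After deterministic $\Oh(n)$-time preprocessing, a $\tau$-synchronizing set $S$ of size $\Oh(n/\tau)$ can be built in $\Oh(n/\tau)$ time for any $\tau\le n/2$~\cite{KRRW}. Suppose that $q=\per(w[s..s+3\tau-1))\le\tau/3$, and let $s'$ be the least element of $S\cup\{n-2\tau+1\}$ with $s'\ge s$. Then $w[s..s'+2\tau-1)$ has period $q$~\cite{KK19}.
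\end{fact}

We fix powers of two $B=\Theta(\log^{1/10}n)$ and $\Delta=\Theta(\log^{2/3}n)$. We put $\ell_0=0$ and $\ell_m=\Delta B^{m-1}$ for $m\ge1$. Only $\Oh(\log n/\log\log n)$ of these lengths are at most $n$.

\subsection{Displaced suffixes}\label{sec:overlap}
Fix $x=w[i..j)$ and write $x_p=w[p..j)$ for $p\in[i,j)$. Let $\home(p)$ be the least $r$ with $x_p\preceq y_r$. Any string lying between $x_p$ and $w_p$ starts with $x_p$. Hence $\home(p)\le\ISA[p]$, and $\home(p)$ is also the least $r$ such that $x_p$ is a prefix of $y_r$. Moreover, $x_p\prec x_{p'}$ implies $\home(p)\le\home(p')$.

We say that $p$ is \emph{displaced at} $r$ if $\home(p)<r\le\ISA[p]$. For $r>0$, this happens exactly when $x_p$ is a prefix of $y_{r-1}$ and $w_p\succ y_{r-1}$. In that case $|x_p|\le\lcp(y_{r-1},y_r)$. Counting displaced positions is therefore a matter of counting overlaps. The next lemma does this for lengths spanning a factor of $B$, whereas Fact~\ref{fct:tools}(b) covers a factor of $2$.

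\begin{lemma}\label{lem:overlap}
In $\Oh(n\sqrt{\log n})$ time we can build a structure of $\Oh(n)$ words that answers the following query in $\Oh(1)$ time. Given $m\ge1$, positions $s$ and $j$, and $\mu\le\min(\ell_{m+1},j+1)$, count the positions $p$ such that
\[
\ell_m\le j-p<\mu,\qquad w[p..j)\text{ is a prefix of }w_s,\qquad w_p\succ w_s.
\]
The same holds with $\succeq$ in place of $\succ$.
\end{lemma}
\begin{proof}
Let $\ell=\ell_m\le n$ and $\tau=\ell/4$. Take $S$ from Fact~\ref{fct:sync} and store it as a bitmask with rank and select support~\cite[Lemma~2.3]{BGKS}.

\emph{The structure.} An \emph{anchor} is a position $a\in S$ with $a+3\tau\le n$, and its \emph{context} is $w[a..a+3\tau)$. By the second property of $S$, the shortest period of a context exceeds $\tau/3$. So anchors with equal contexts are more than $\tau/3$ apart. For each window $[(c-1)B\ell,(c+1)B\ell)$, we divide its anchors into \emph{groups} by context. A group has $\Oh(B)$ members. We give the contexts integer names by sorting, and we store the groups in a deterministic dictionary~\cite{HMP} keyed by the window and the name.

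For each group we store the following vectors, indexed by its members $a$:
\begin{itemize}
\item the positions $a$, the ranks $\ISA[a]$, and the ranks of the reversed prefixes $w[0..a)$ among all reversed prefixes;
\item for each member $a^*$, the values $a+\lcp(w_a,w_{a^*})$ and the values $\lcs(w[0..a),w[0..a^*))$.
\end{itemize}
Each vector is kept in a fusion tree, together with one $\Oh(B)$-bit mask for each possible rank. Given a threshold, we thus obtain in $\Oh(1)$ time the mask of the members whose value reaches it.

An anchor costs $\Oh(B)$ words and $\Oh(\log n)$ construction time. Over all $m$ there are $\Oh(n/\Delta)$ anchors, and the bitmasks take $o(n)$ words. This is within the stated bounds.

\emph{The query.} We may assume $|w_s|\ge\ell$. Let $s'$ be the least element of $S\cup\{n-2\tau+1\}$ with $s'\ge s$, and put $e=s'-s$. We treat two ranges of lengths separately.

Consider first the overlaps of length at least $e+3\tau$. They can exist only if $s'$ is an anchor. If such an overlap starts at $p$, then $a=p+e$ is an anchor with the context of $s'$, and it lies in the window $c=\lfloor j/(B\ell)\rfloor$. So we must count the members $a$ of one group that satisfy
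\begin{gather*}
\max(\ell,e+3\tau)\le j-a+e<\mu,\qquad w_a\succ w_{s'},\\
\lcp(w_a,w_{s'})\ge j-a,\qquad \lcs(w[0..a),w[0..s'))\ge e.
\end{gather*}
The first two conditions are thresholds on stored vectors. For the third, let $a^*$ be a member maximizing $\nu=\lcp(w_{a^*},w_{s'})$. We can take the predecessor or the successor of $\ISA[s']$ in the group. As in a blind trie search~\cite{FG}, we have $\lcp(w_a,w_{s'})=\min(\nu,\lcp(w_a,w_{a^*}))$ for every member $a$. The third condition thus says that $a\ge j-\nu$ and $a+\lcp(w_a,w_{a^*})\ge j$, which are again thresholds. The fourth condition is handled in the same way using the reversed prefixes. We intersect the masks and count the set bits.

Shorter overlaps have length at least $\ell=4\tau$, so they exist only if $e>\tau$. Those with lengths in $[e+2\tau,e+3\tau)$ are listed by Fact~\ref{fct:tools}(b). By Fact~\ref{fct:sync}, those with lengths in $[\ell,e+2\tau)$ have shortest period $q=\per(w[s..s+3\tau-1))\le\tau/3$. Removing the first $q$ characters of such an overlap leaves an overlap. Hence the shortest one has length below $\ell+q$, and Fact~\ref{fct:tools}(b) finds it.

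By the periodicity lemma, the lengths of these overlaps are congruent modulo $q$. Conversely, suppose the shortest one exists. Then every suffix of $w[0..j)$ with period $q$ and with a congruent length in $[\ell,e+2\tau)$ is an overlap. One $\lcs$ query gives the longest suffix with period $q$. So the shorter overlaps form $\Oh(1)$ periodic progressions, which we restrict to lengths in $[\ell,\mu)$. Fact~\ref{fct:tools}(c), applied with the end position $n$, counts their terms with $w_p\succ w_s$.
\end{proof}

\subsection{The tree and its construction}\label{sec:tree}
Cut $[0,n)$ between $r-1$ and $r$ whenever $\lcp(y_{r-1},y_r)<\ell_m$. We call the resulting intervals \emph{$m$-classes}. The distinct classes form a tree with $n$ leaves and height $\Oh(\log n/\log B)$. It can be built in $\Oh(n)$ time from the $\lcp$ values~\cite[Fact~3.14]{BGKS}.

Suppose that an $m$-class $C$ splits into several $(m+1)$-classes. We connect them to $C$ by a binary tree in which a subclass $C'$ has depth $\Oh(1+\log(|C|/|C'|))$. This takes linear time by~\cite[Lemma~3.16]{BGKS}. The depths telescope, so the whole binary tree has height $\Oh(\log n)$. In each connecting tree we now keep only the leaves and the nodes whose depth is divisible by $\log B$. The result has $\Oh(n)$ nodes, degree at most $B$, and height $\Oh(\log n/\log B)$.

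The inner nodes of the tree connecting $C$ to its subclasses belong to \emph{stage} $m$. Their suffixes share a prefix $P$ of length $\ell=\ell_m$. The stage is \emph{periodic} at $C$ if $m\ge1$ and $q=\per(P)\le\ell/2$. In that case, let $\hat P$ be the infinite extension of $P$ with period $q$, and define $\rho(0)=0$ and
\[
\rho(r)=\bigl|\{t\in[0,n):\hat P[0..\ell+tq)\preceq y_{r-1}\}\bigr|\qquad\text{for }r>0.
\]
This function is non-decreasing, and Fact~\ref{fct:tools}(a) evaluates it in $\Oh(1)$ time.

Every node is an interval of ranks. An inner node $v$ with children $[r_0,r_1),\ldots,[r_{f-1},r_f)$ stores its stage, the boundaries $r_t$, and the following data.
\begin{enumerate}[(1)]
\item The packed list $D_v$, extended by Lemma~\ref{lem:rank}. It has one entry for each position $p$ with $\ISA[p]\in v$, in increasing order of $p$. The entry is $t-1$ if $\ISA[p]\in[r_{t-1},r_t)$.
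\item For each $h\ge\log\Delta$ and each positive multiple $u\le|D_v|$ of $2^h$, a \emph{row} of $f$ fields. Field $t$ is obtained by counting the entries smaller than $t$ in $D_v[0..u)$, dividing by $2^h$, rounding down, and reducing modulo $2^{2B}$. For $u=0$ the row is zero and is not stored.
\item If the stage is periodic, the value $\rho(r_0)$ and the differences $\rho(r_t)-\rho(r_0)$. Each difference is stored as a floating-point number with $B$ significant bits, so all of them fit in one word.
\end{enumerate}

\begin{lemma}\label{lem:tree}
The tree occupies $\Oh(n)$ words and can be built in $\Oh(n\sqrt{\log n})$ time.
\end{lemma}
\begin{proof}
The lists $D_v$ have $\Oh(n\log n/\log B)$ entries in total, each of $\log B$ bits. A node has $\Oh(|D_v|/\Delta)$ rows of $\Oh(B^2)$ bits, which is $o(|D_v|)$ bits. Everything else takes $\Oh(1)$ words per child.

By~\cite[Theorem~2.4]{BGKS}, the wavelet tree of $\ISA$ in the shape of our binary tree can be built in $\Oh(n\sqrt{\log n})$ time. We obtain $D_v$ bottom-up from the binary nodes merged into $v$. At each of them we interleave two lists of child numbers as prescribed by its bitmask. The bitmasks have $\Oh(n\log n)$ bits in total, so by Lemma~\ref{lem:sort} this takes $\Oh(n\log B)$ time. A row takes $\Oh(B)$ time, and all rows take $\Oh(nB\log n/\Delta)=o(n\sqrt{\log n})$ time.
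\end{proof}

\subsection{Applications}\label{sec:apps}
\subsubsection{Substring suffix rank}
\begin{theorem}\label{thm:rank}
Substring suffix rank queries can be answered in $\Oh(\log n/\log\log n)$ time by a structure of $\Oh(n)$ words built in $\Oh(n\sqrt{\log n})$ time.
\end{theorem}
\begin{proof}
Find the least $r$ such that $y$ is a prefix of $y_r$. If $\ISA[p]<r$, then $x_p\preceq w_p\prec y$. We count these positions by Fact~\ref{fct:range}. If $\ISA[p]\ge r$, then $y\preceq w_p$, so $x_p\prec y$ holds exactly when $x_p$ is a proper prefix of $y$. We test the positions with $|x_p|<\Delta$ one by one. The others are counted by Lemma~\ref{lem:overlap}, called for every $m\ge1$ with $w_s=y_r$, the relation $\succeq$, and $\mu=\min(\ell_{m+1},|y|,|x|+1)$.
\end{proof}

\subsubsection{Substring suffix select}
The query descends the tree in stages $m=0,1,\ldots$. Stage $m$ starts at an $m$-class $C$ with common prefix $P$ of length $\ell=\ell_m$. Let $X$ be the set of positions $p\in[i,j)$ with $|x_p|\ge\ell$ and $\ISA[p]\in C$. Their homes lie in $C$. A position $p\in X$ is a \emph{member} of a node if $\home(p)$ lies in that node.

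If the stage is periodic with period $q$, let $U$ be the set of $p\in X$ for which $x_p$ has period $q$. Otherwise let $U=\emptyset$. A non-empty $U$ consists of the occurrences of $P$ in the longest suffix of $x$ with period $q$. It is therefore a final part of $X$, and the strings $x_p$ with $p\in U$ are
\begin{equation}\label{eq:tail}
\hat P[0..\ell+\delta+tq)\quad\text{for }t\in[0,|U|),\qquad\text{where }0\le\delta<q.
\end{equation}
We find $|U|$ in $\Oh(1)$ time by one $\lcs$ query and one search for $P$ among the last $\ell+q-1$ characters of that suffix.

At the current node $v$ we maintain
\begin{itemize}
\item the number $W$ of its members;
\item a number $\kappa$ such that the answer is the $\kappa$-th smallest string $x_p$ among the members;
\item the intervals that $X$ and $X\setminus U$ occupy in the sorted list of positions $p$ with $\ISA[p]\in v$.
\end{itemize}
At the root, $W=|x|$, $\kappa=k$, and both intervals are $[i,j)$. Rank queries on $D_v$ map the intervals to any child in $\Oh(1)$ time.

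Let $n_t$ be the number of members in the first $t$ children of $v$. Since homes respect the lexicographic order, we must move to the child $t^*$ with $n_{t^*-1}<\kappa\le n_{t^*}$.

\begin{lemma}\label{lem:exact}
After $\Oh(\Delta)$ time spent once per query, any value $n_t$ can be computed in $\Oh(1)$ time.
\end{lemma}
\begin{proof}
Let $\mis(r)$ be the number of positions of $X$ displaced at $r$. Then
\[
n_t=\bigl|\{p\in X:r_0\le\ISA[p]<r_t\}\bigr|+\mis(r_t)-\mis(r_0).
\]
The first term is given by rank queries on $D_v$. Each $r_t$ is a boundary of an $(m+1)$-class, so positions displaced there have $|x_p|<\ell_{m+1}$. Conversely, a position with $|x_p|\ge\ell$ that is displaced at $r_t$ belongs to $X$. For $m\ge1$, Lemma~\ref{lem:overlap} therefore gives $\mis(r_t)$.

For $m=0$, only the last $\Delta-1$ positions of $x$ can be displaced. At the start of the query we compute their homes by Fact~\ref{fct:tools}(d). We insert their homes and their $\ISA$ values into two fusion trees, breaking ties by position. Then $\mis(r)$ is a difference of two ranks.
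\end{proof}

A binary search at every node would take $\Oh(\log n)$ time in total. To avoid it, we first show that only $U$ can cause large displacements.

\begin{lemma}\label{lem:few}
At most $\Delta$ positions of $X\setminus U$ are displaced at any boundary $r_t$.
\end{lemma}
\begin{proof}
For $m=0$, all displaced positions have $|x_p|<\Delta$. Let $m\ge1$. The displaced positions lie within the last $B\ell$ positions of $x$. It suffices to show that they are all occurrences of one string $Q$ with $\per(Q)>\ell/2$, since then there are at most $2B\le\Delta$ of them.

If the stage is not periodic, take $Q=P$. Otherwise, each such $x_p$ is a prefix of $y_{r_t-1}$ that does not have period $q$. Let $Q$ be the shortest prefix of $y_{r_t-1}$ without period $q$, so that $|Q|>\ell$. Suppose $Q$ has a period $q'\le|Q|-q$. The periodicity lemma, applied to $Q$ without its last character, shows that $q$ divides $q'$. But then the last character also respects period $q$, a contradiction. Hence $\per(Q)>|Q|-q>\ell/2$.
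\end{proof}

\begin{lemma}\label{lem:approx}
In $\Oh(1)$ time we can find $t_1$ and $t_2$ with $t_1\le t^*\le t_2$ such that, if $t_1<t^*<t_2$, then child $t^*$ has $\Oh(\Delta+W/2^B)$ members.
\end{lemma}
\begin{proof}
Let $H_t$ be the number of $p\in X\setminus U$ with $r_0\le\ISA[p]<r_t$. By Lemma~\ref{lem:few}, it differs by at most $\Delta$ from the contribution of $X\setminus U$ to $n_t$.

In a periodic stage,~\eqref{eq:tail} shows that the number of $p\in U$ with $\home(p)<r$ is within $1$ of $\min(|U|,\rho(r))$. The contribution of $U$ to $n_t$ is thus within $2$ of
\[
R_t=\min\bigl(\Lambda,\ \rho(r_t)-\rho(r_0)\bigr),\qquad\text{where }\Lambda=\max(0,|U|-\rho(r_0)).
\]
In other stages, put $R_t=0$. In both cases $|n_t-H_t-R_t|\le\Delta+2$.

Let $h$ be the least integer with $2^h\ge\Delta$ and $2^{h+B}\ge W$. As $H_t$ and $R_t$ are non-negative and $n_t\le W$, both are $\Oh(2^{h+B})$. Round the endpoints of the interval of $X\setminus U$ down to multiples of $2^h$, and subtract their rows field by field modulo $2^{2B}$. The true differences lie in a range $[0,\Oh(2^B)]$, so we obtain every $H_t/2^h$ with additive error $\Oh(1)$.

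The floating-point numbers have relative error $\Oh(2^{-B})$. Together with $h$ and $\min(\lfloor\Lambda/2^h\rfloor,2^{2B})$, they determine every $R_t/2^h$ with additive error $\Oh(1)$. Adding $\lfloor\kappa/2^h\rfloor$ to these data, we get $\Oh(B^2)$ bits that determine integers $z_0,\ldots,z_f$ with
\[
\bigl|z_t-(n_t-\kappa)/2^h\bigr|\le c
\]
for an absolute constant $c$. One lookup returns the first $t_1\in[1,f]$ with $z_{t_1}\ge-c$ and the last $t_2\in[1,f]$ with $z_{t_2-1}\le c$.

The index $t^*$ satisfies both conditions, so $t_1\le t^*\le t_2$. If both inequalities are strict, then
\[
n_{t^*}-n_{t^*-1}\le n_{t_2-1}-n_{t_1}\le4c\cdot2^h=\Oh(\Delta+W/2^B).\qedhere
\]
\end{proof}

\begin{theorem}\label{thm:select}
Substring suffix select queries can be answered in $\Oh(\log n/\log\log n)$ time by a structure of $\Oh(n)$ words built in $\Oh(n\sqrt{\log n})$ time.
\end{theorem}
\begin{proof}
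We descend until the answer is found or $W\le c'\Delta$, where $c'$ is a sufficiently large constant.

\emph{Within a stage.} We apply Lemma~\ref{lem:approx} and test the children $t_1$ and $t_2$ by Lemma~\ref{lem:exact}. If neither is $t^*$, we find $t^*$ by binary search in $\Oh(\log B)$ time. After such a search, either $W\le c'\Delta$ or $W$ has dropped by a factor of $\Omega(2^B)$. Since $W$ never grows, there are $\Oh(\log n/B)$ searches, and they take $o(\log n/\log\log n)$ time in total.

\emph{Between stages.} Stage $m$ ends at an $(m+1)$-class $C'=[r,r')$. It ends at once if $C$ does not split. Let $X'$ be the set of $p\in[i,j)$ with $|x_p|\ge\ell_{m+1}$ and $\ISA[p]\in C'$. If $|y_r|<\ell_{m+1}$, this set is empty. Otherwise, we get its interval from that of $X$ by removing the positions with $|x_p|<\ell_{m+1}$. These are the occurrences of $y_r[0..\ell_{m+1})$ that start in a known range of length below $\ell_{m+1}$, so Fact~\ref{fct:tools}(b) counts them.

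All positions of $X'$ are members of $C'$. The other $W-|X'|$ members are shorter prefixes of $y_r$, and they precede those of $X'$. If $\kappa>W-|X'|$, we subtract $W-|X'|$ from $\kappa$ and start stage $m+1$ with $X'$ and $W=|X'|$.

Otherwise the answer is one of the short members. Since homes respect the lexicographic order, these are the longest among the overlaps of $x$ with $y_r$ that have length in $[\max(1,\ell_m),\ell_{m+1})$. We list these overlaps as $\Oh(\log\log n)$ progressions by Fact~\ref{fct:tools}(b), and return the $(W-|X'|-\kappa+1)$-th longest.

\emph{Few members.} Suppose that $W\le c'\Delta$ at a node $[r,r')$ in stage $m$. We list all members. The node is a union of $(m+1)$-classes, so the members with $|x_p|\ge\ell_{m+1}$ are exactly the points of the rectangle $[i,j-\ell_{m+1}]\times[r,r')$. Fact~\ref{fct:range} lists them in $\Oh(\Delta\log^{1/10}n)$ time.

The shorter members are the remaining $p\in X$ with $y_{r-1}\prec x_p\preceq y_{r'-1}$, where $y_{-1}$ is the empty string. For $m=0$ we test fewer than $\Delta$ candidates directly. For $m\ge1$ the candidates are occurrences of $P$ among the last $B\ell$ characters of $x$. They form $\Oh(B)$ periodic progressions, which we filter by Fact~\ref{fct:tools}(c). Linear-time selection with constant-time comparisons then gives the answer. This step takes $o(\log n/\log\log n)$ time.

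Apart from the costs listed above, each visited node and each stage takes $\Oh(1)$ time, and there are $\Oh(\log n/\log\log n)$ of them.
\end{proof}

By~\cite[Corollary~3.23]{BGKS}, the query times in Theorems~\ref{thm:rank} and~\ref{thm:select} are optimal among all structures of $n\log^{\Oh(1)}n$ words.

\subsubsection{Run-length encoding of the BWT of a substring}
Sort the suffixes $x_p$ for $p\in[i,j]$, now including the empty suffix $x_j$. The Burrows--Wheeler transform of $x$ lists the characters $w[p-1]$ in this order, with a special symbol \$ for $p=i$. We use the relation between lexicographic neighbours that underlies the computation of the permuted LCP array~\cite{KMP}.

\begin{theorem}\label{thm:bwt}
With the structures above, the run-length-encoded Burrows--Wheeler transform of a substring can be computed in $\Oh(s\log n/\log\log n)$ time, where $s$ is its number of runs.
\end{theorem}
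\begin{proof}
For $p<j$, let $x_{\phi(p)}$ be the suffix immediately preceding $x_p$ in sorted order. One rank query and at most one select query give $\phi(p)$. Call $p$ a \emph{head} if $x_p$ starts a run. The position $j$ is a head. A position $p<j$ fails to be a head exactly when $p>i$, $\phi(p)>i$, and $w[p-1]=w[\phi(p)-1]$. In that case $\phi(p-1)=\phi(p)-1$.

Start with $p=j-1$ and compute $t=\lcs(w[i..p),w[i..\phi(p)))$. By the previous paragraph, $p-t$ is a head and no position in $(p-t,p]$ is one. Record the rank of $x_{p-t}$ and the symbol preceding it. Continue from $p-t-1$, and stop when $p<i$. Each round finds a new head using $\Oh(1)$ queries. Finally, sort the $s$ heads by rank with a fusion tree. The differences between consecutive ranks, with $|x|+1$ appended, are the run lengths.
\end{proof}

\begin{thebibliography}{99}\small
\bibitem{BGKS} M.~Babenko, P.~Gawrychowski, T.~Kociumaka, and T.~Starikovskaya. Wavelet trees meet suffix trees. In \emph{SODA}, 2015. Statement numbers refer to arXiv:1408.6182.
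\bibitem{BKPR} D.~Belazzougui, D.~Kosolobov, S.~J. Puglisi, and R.~Raman. Weighted ancestors in suffix trees revisited. In \emph{CPM}, 2021.
\bibitem{BP} D.~Belazzougui and S.~J. Puglisi. Range predecessor and Lempel--Ziv parsing. In \emph{SODA}, 2016.
\bibitem{Ben} J.~L. Bentley. Multidimensional divide-and-conquer. \emph{Commun. ACM}, 23(4), 1980.
\bibitem{BS} J.~L. Bentley and J.~B. Saxe. Decomposable searching problems I: Static-to-dynamic transformation. \emph{J. Algorithms}, 1(4), 1980.
\bibitem{BGJS} G.~S. Brodal, B.~Gfeller, A.~G. J{\o}rgensen, and P.~Sanders. Towards optimal range medians. \emph{Theor. Comput. Sci.}, 412(24), 2011.
\bibitem{CP} T.~M. Chan and M.~P\u{a}tra\c{s}cu. Counting inversions, offline orthogonal range counting, and related problems. In \emph{SODA}, 2010.
\bibitem{Cha} B.~Chazelle. A functional approach to data structures and its use in multidimensional searching. \emph{SIAM J. Comput.}, 17(3), 1988.
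\bibitem{CNO} F.~Claude, G.~Navarro, and A.~Ord\'o\~nez. The wavelet matrix: An efficient wavelet tree for large alphabets. \emph{Inf. Syst.}, 47, 2015.
\bibitem{CM} G.~Cormode and S.~Muthukrishnan. Substring compression problems. In \emph{SODA}, 2005.
\bibitem{FG} P.~Ferragina and R.~Grossi. The string B-tree: A new data structure for string search in external memory and its applications. \emph{J. ACM}, 46(2), 1999.
\bibitem{GHN} Y.~Gao, M.~He, and Y.~Nekrich. Fast preprocessing for optimal orthogonal range reporting and range successor with applications to text indexing. In \emph{ESA}, 2020.
\bibitem{GGV} R.~Grossi, A.~Gupta, and J.~S. Vitter. High-order entropy-compressed text indexes. In \emph{SODA}, 2003.
\bibitem{HMP} T.~Hagerup, P.~B. Miltersen, and R.~Pagh. Deterministic dictionaries. \emph{J. Algorithms}, 41(1), 2001.
\bibitem{HM} M.~He and J.~I. Munro. Space efficient data structures for dynamic orthogonal range counting. \emph{Comput. Geom.}, 47(2), 2014.
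\bibitem{JMS} J.~JaJa, C.~W. Mortensen, and Q.~Shi. Space-efficient and fast algorithms for multidimensional dominance reporting and counting. In \emph{ISAAC}, 2004.
\bibitem{KMP} J.~K\"arkk\"ainen, G.~Manzini, and S.~J. Puglisi. Permuted longest-common-prefix array. In \emph{CPM}, 2009.
\bibitem{KK19} D.~Kempa and T.~Kociumaka. String synchronizing sets: Sublinear-time BWT construction and optimal LCE data structure. In \emph{STOC}, 2019.
\bibitem{KK25} D.~Kempa and T.~Kociumaka. On the hardness hierarchy for the $\Oh(n\sqrt{\log n})$ complexity in the word RAM. In \emph{STOC}, 2025.
\bibitem{KK26} D.~Kempa and T.~Kociumaka. Constant-time inverse suffix array queries in compact space and sublinear-time construction of suffix array indexes. arXiv:2608.19123, 2026.
\bibitem{KRRW} T.~Kociumaka, J.~Radoszewski, W.~Rytter, and T.~Wale\'n. Internal pattern matching queries in a text and applications. \emph{SIAM J. Comput.}, 53(5), 2024.
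\bibitem{MNV} J.~I. Munro, Y.~Nekrich, and J.~S. Vitter. Fast construction of wavelet trees. \emph{Theor. Comput. Sci.}, 638, 2016.
\bibitem{PT} M.~P\u{a}tra\c{s}cu and M.~Thorup. Dynamic integer sets with optimal rank, select, and predecessor search. In \emph{FOCS}, 2014.
\end{thebibliography}

\end{document}
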